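\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\O{\Omega}
\def\L{\Lambda}
\def\G{\Gamma}
\def\s{\sigma}
\def\de{\delta}
\def\er{\varepsilon}
\def\ka{\varkappa}
\def\ze{\zeta}
\def\n{\nabla}
\def\dd{\partial}
\def\div{\operatorname{div}}
\def\rot{\operatorname{rot}}
\def\tr{\operatorname{tr}}
\def\sym{\operatorname{sym}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Stress and rotation in convex domains\\ with traction-free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lam\'e and Stokes systems with the traction-free boundary condition are studied in bounded convex domains of $\R^3$. For the scalar Neumann problem, convexity implies that the gradient of the solution is bounded. We show that this fails for both systems: in a typical convex domain, some smooth compactly supported force produces an unbounded rotation. On the other hand, in every convex domain of class $C^1$ the stress belongs to $W_2^1$ for forces in $L_2$, and is bounded for forces in $L_p$, $p>3$.
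\footnote{Key words and phrases: traction problem, Lam\'e system, Stokes system, convex domains, boundedness of the gradient.}
\end{abstract}

\section*{Introduction}
\subsection{Functional spaces}
Let $\O\subset\R^3$ be a bounded convex domain with outer normal $\nu$. We work with real vector fields $u\in W_2^1(\O)$ and real symmetric matrix fields $\s\in L_2(\O)$. Put
$$
(\n u)_{ij}=\dd_ju_i,\quad \sym A=\tfrac12(A+A^t),\quad \er(u)=\sym\n u,\quad A:B=A_{ij}B_{ij}.
$$
Repeated tensor indices are summed; the indices $a,b$ take the values $1,2$, and the others take the values $1,2,3$. The operators $\div$ and $\rot$ act on matrices row by row, and $e_1,e_2,e_3$ is the standard basis. Fields with $\er(u)=0$ are the rigid motions. A force $f\in L_2(\O)$ is \emph{equilibrated} if it is orthogonal to all of them.

\subsection{Traction problem}
Fix a number $\gamma\le1/3$ and put
$$
L\s=\tfrac12\bigl(\s-\gamma(\tr\s)I\bigr),\qquad \ka=\frac{\gamma}{1-\gamma}\in\bigl(-1,\tfrac12\bigr].
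$$
The map $L$ is symmetric and nonnegative, and its kernel contains only multiples of $I$. The traction problem reads
\begin{equation}\label{P}
-\div\s=f,\quad \er(u)=L\s\quad\text{in }\O,\qquad \s\nu=0\quad\text{on }\dd\O .
\end{equation}
For $\gamma<1/3$ this is the Lam\'e system with shear modulus $1$ and Poisson ratio $\ka$. For $\gamma=1/3$ it is the Stokes system with pressure $-\frac13\tr\s$.

\begin{defi}
A pair $(u,\s)\in W_2^1\times L_2$ is a solution of \eqref{P} if $\er(u)=L\s$ and
\begin{equation}\label{weak}
\int_\O\s:\n v\,dx=\int_\O f\cdot v\,dx\qquad\forall\,v\in W_2^1(\O).
\end{equation}
\end{defi}

A solution exists for every equilibrated $f$. The stress $\s$ is unique, and $u$ is unique up to a rigid motion.

\subsection{Domains}
Let $\mathcal C$ be the set of all bounded convex domains in $\R^3$ with the Hausdorff metric. It is a Baire space. A subset of $\mathcal C$ is \emph{residual} if its complement is a countable union of nowhere dense sets. By Klee's theorem \cite{Kl}, the domains with $C^1$ boundary form a residual set.

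\begin{defi}
A \emph{model domain of slope} $\de$ is a set
$$
\L=\{(x',x_3): x_3>\phi(x')\},
$$
where $\phi:\R^2\to\R$ is convex and $|\n\phi|\le\de$. It is called smooth if $\phi\in C^\infty$.
\end{defi}

\section{Regularity of stress and rotation}
\subsection{Statement of the results}

\begin{theorem}\label{t1}
For each $\gamma\le1/3$ there is a residual set $\mathcal R\subset\mathcal C$, consisting of domains of class $C^1$, with the following property. For every $\O\in\mathcal R$ and every ball $B\subset\O$ there is an equilibrated force $f\in C_0^\infty(B)$ such that the solution of \eqref{P} satisfies
$$
\s,\ \er(u)\in L_\infty(\O),\qquad \rot u\notin L_\infty(\O).
$$
In particular, $u$ is not Lipschitz continuous.
\end{theorem}

The proof rests on a regularity theorem.

\begin{theorem}\label{t2}
Let $\O\in\mathcal C$, and let $z\in\dd\O$ be a point with a unique support plane. Then $z$ has a neighbourhood $V$ such that the solutions of \eqref{P} satisfy
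\begin{align}
\|\n^2u\|_{L_2(\O\cap V)}+\|\n\s\|_{L_2(\O\cap V)}&\le C\|f\|_{L_2(\O)},\label{H2}\\
\|\s\|_{L_\infty(\O\cap V)}&\le C_p\|f\|_{L_p(\O)},\qquad p>3.\label{Linf}
\end{align}
If $\dd\O\in C^1$, both estimates hold with $\O$ in place of $\O\cap V$. The constants depend on $\O$, $V$ and $\gamma$.
\end{theorem}

\begin{rem}
The proof of Theorem \ref{t1} also shows that, on convex polyhedra, $\|\n u\|_{L_\infty}$ has no bound in terms of $f$, the diameter and the inradius.
\end{rem}

\begin{rem}
Edges and vertices are allowed in \eqref{H2} and \eqref{Linf} if they are blunt enough (Theorem \ref{tloc}). We do not decide whether these two estimates hold near arbitrary edges and vertices of a convex domain.
\end{rem}

\subsection{Comments}
For scalar equations in convex domains, the $W_2^2$-estimate goes back to Kadlec; see \cite{Gr}. V.~Maz'ya proved in 2009 that solutions of the Neumann problem for the Poisson equation have bounded gradient in every bounded convex domain of $\R^n$, if the right-hand side is in $L_p$, $p>n$ \cite{M}. For the Stokes system with the Dirichlet condition in plane convex domains, boundedness of the gradient is due to V.~Kozlov and V.~Maz'ya. Both results are reviewed in \cite[\S2.3]{MS}, where the corresponding question for the Lam\'e and Stokes systems with other boundary conditions is recorded as open. Theorem \ref{t1} answers it in the negative for the natural boundary condition of both systems.

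For the Stokes system in convex domains, P.~Tolksdorf \cite{T} obtained the $W_2^2$-estimate under the condition $(\n u+\mu\n u^t-\pi I)\nu=0$, where $\pi$ is the pressure and $-1<\mu<\sqrt2-1$. He points out that the physical case $\mu=1$, which is \eqref{P}, is left out. J.~Geng and Z.~Shen \cite{GS}, and Q.~Miao and F.~Peng \cite{MP}, studied Neumann problems for the Stokes system in convex domains in $L_p$, $p<\infty$. For polyhedra, regularity is expressed through the spectra of operator pencils \cite{MR}. We know of no earlier proof of \eqref{H2} or \eqref{Linf} in three-dimensional convex domains of class $C^1$. Without convexity, such estimates fail in $C^1$ domains even for the Laplacian.

We take our method from N.~Filonov and A.~Prokhorov \cite{FP}, who treat the Maxwell system. They apply the div--rot identity to the flux, which is tangent to the boundary, so that convexity gives the boundary term a sign. An algebraic lemma bounds the volume term from below. The resulting estimate is uniform over smooth convex approximations of the domain.

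Here the fluxes are the rows of $\s$, as in \cite{T}, and the volume term has the density
$$
Q(\s)=\dd_k\s_{ij}\,\dd_j\s_{ik}.
$$
No pointwise lower bound is possible: the torsion $u=x_3(x_2,-x_1,0)$ solves the homogeneous system and has $Q(\s)=-2$. However, the integral of $Q$ is positive on decaying solutions in a half-space with $\s_{33}=0$ on the boundary. The symmetry of $\s$ provides the relation
$$
\nu(x)\cdot(\s(x)-\s(z))\,\nu(z)=0,\qquad x,z\in\dd\O,
$$
which contains no curvature and lets us use this positivity.

Following the linear part of a solution from scale to scale, as we do in \S4.3, is in the spirit of Campanato's method and of the asymptotic formulas in \cite{KM}. The construction in \S6 imitates the familiar passage of light through many slightly rotated polarizers.

\subsection{Results in smooth domains}
We use the following classical facts; see \cite{ADN}, \cite[Ch.~IV]{BF} and \cite{KO}. For an unbounded domain, $\dot W$ denotes the space of $u\in L_6$ with $\n u\in L_2$.

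\smallskip
(A) If $f\in L_p$, $2\le p<\infty$, then $(u,\s)\in W_p^2\times W_p^1$ locally in the interior and up to smooth traction-free parts of the boundary, with the usual local estimates. Where $f=0$, the solution is smooth. In particular, let $f=0$ in the unit half-ball, and let its flat side be traction-free. Then $U=(\n u,\s)$ satisfies $|U|+|\n U|\le C\|U\|_{L_2}$ in the half-ball of radius $1/2$.

\smallskip
(B) For matrix fields $\Phi,h\in L_2(\R^3_+)$, $h=h^t$, there is a unique pair $(u,\s)\in\dot W\times L_2$ with
\begin{equation}\label{half}
\er(u)=L\s+h,\qquad \int\s:\n v=\int\Phi:\n v\quad\forall\,v\in\dot W .
\end{equation}
The operator $\mathcal T:(\Phi,h)\mapsto(\n u,\s)$ is bounded in $L_2$. It is self-adjoint, because for two solutions
$$
\int(\Phi:\n u'+h:\s')=\int(\s:L\s'+\s:h'+h:\s').
$$
Any bounded functional on $\dot W$ can serve as the right-hand side in \eqref{half}.

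\smallskip
(C) The Boussinesq--Cerruti solutions $(G_i^0,\Sigma_i^0)$ in $\R^3_+$ correspond to the point forces $e_i$ at the origin. They are smooth elsewhere and homogeneous of degrees $-1$ and $-2$. Let $G^0_{il}$ be the $l$-th component of $G^0_i$. On the boundary plane (see \cite[\S8]{LL}),
$$
G^0_{ab}=\frac{(1-\ka)\de_{ab}+\ka\,x_ax_b/|x'|^2}{2\pi|x'|},\qquad G^0_{33}=\frac{1-\ka}{2\pi|x'|},\qquad G^0_{a3}=-G^0_{3a}.
$$
Hence $\sym G^0\ge(4\pi|x'|)^{-1}I$ there.

\subsection{Plan of the paper}
In \S2 we describe how solutions depend on the domain. The integration by parts and the algebraic lemma are in \S3. In \S4 we derive estimates that are uniform over smooth model domains. Theorem \ref{t2} is proved in \S5 and Theorem \ref{t1} in \S6. The unboundedness of $\n u$ does not depend on \S\S4.2 and 4.3.

\section{Classes of domains}
\subsection{Model domains}
All model domains have slope $\de\le\de_0$, where $\de_0=\de_0(\gamma)>0$ will be decreased finitely many times. For model domains, the constants $C,c>0$ depend only on $\gamma$.

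Put $N=(\n\phi,-1)$, so that $\nu\,dS=N\,dx'$. The coordinates $y=(x',x_3-\phi(x'))$ map $\L$ onto $\R^3_+$ and preserve volume, and $|\n_xw-\n_yw|\le\de|\dd_3w|$. Put
$$
\L(r)=\{x\in\L:|y|<r\},\qquad \G(r)=\{x'\in\R^2:|x'|<r\}.
$$
For a \emph{solution in} $\L(r)$ we require \eqref{weak} only for $v$ vanishing near $|y|=r$. Translations and dilations preserve the class of model domains, so all statements can be used at any boundary point and any scale.

Korn's inequality in the half-ball gives, after a term of order $\de$ is absorbed,
\begin{equation}\label{korn}
\|\n u-A\|_{L_2(\L(r))}\le C\|\er(u)-\sym A\|_{L_2(\L(r))}
\end{equation}
for every constant matrix $A$ such that the skew part of $\n u-A$ has mean zero.

Consider the problem \eqref{half} in $\L$ instead of $\R^3_+$. In the variables $y$ it becomes
\begin{equation}\label{pert}
U=\mathcal T(g+PU),\qquad U=(\n_yu,\s).
\end{equation}
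Here $g$ represents the data, and $P$ is multiplication by a matrix that depends linearly on $\n\phi$. Since $|P|\le C\de$, equation \eqref{pert} is uniquely solvable in $L_2$.

\begin{lemma}\label{lappr}
Let $(u,\s)$ be a solution in $\L(2)$ with force $f\in L_2$. Let $\L_\alpha$ be the smooth model domains given by the mollifications $\phi_\alpha$ of $\phi$. Identify functions by means of the variables $y$. Then there are solutions $(u_\alpha,\s_\alpha)$ in $\L_\alpha(1)$ with force $f$ such that $\s_\alpha\to\s$ in $L_2$ of the unit half-ball.
\end{lemma}

\begin{proof}
Let $\ze(y)$ be a cut-off function supported in $|y|<2$ and equal to $1$ for $|y|\le1$. The pair $(\ze u,\ze\s)$ solves the problem in $\L$ with force $\ze f-\s\n\ze$ and with $h=\sym(u\otimes\n\ze)$. Solve \eqref{pert} with the same $g$ and with $P_\alpha$ in place of $P$. Since $\n\phi_\alpha\to\n\phi$ boundedly and almost everywhere, $(I-\mathcal TP_\alpha)^{-1}\to(I-\mathcal TP)^{-1}$ strongly.
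\end{proof}

For a smooth model domain write $\phi_{ab}=\dd_a\dd_b\phi$ and $H(S)=\phi_{ab}S_{ia}S_{ib}$. Convexity and the divergence theorem give
\begin{equation}\label{mass}
0\le H(S)\le|S|^2\Delta\phi,\qquad \int_{\G(r)}\Delta\phi\,dx'\le2\pi\de r .
\end{equation}

\subsection{Convergence of convex domains}
Fix a ball $B$. The set $\mathcal C_B=\{\O\in\mathcal C:\overline B\subset\O\}$ is open in $\mathcal C$. Let $\mathcal F_B$ be the Fr\'echet space of smooth equilibrated forces supported in $\overline B$. For $\O\in\mathcal C_B$ we normalize $u$ to be orthogonal to the rigid motions in $L_2(B)$.

\begin{lemma}\label{lstab}
Let $f\in\mathcal F_B$ and $\O_j\to\O$ in $\mathcal C_B$. Then the norms of the solutions $(u_j,\s_j)$ in $W_2^1(\O_j)\times L_2(\O_j)$ are bounded, and $u_j\to u$ weakly in $W_2^1(\O')$ for every $\O'\Subset\O$.
\end{lemma}

\begin{proof}
The $\O_j$ are uniformly bounded and star-shaped with respect to $B$. For such domains, Korn's inequality $\|u_j\|_{W_2^1}\le C\|\er(u_j)\|_{L_2}$ holds with a common constant \cite{KO}. Testing \eqref{weak} with $u_j$ and using $|L\s|^2\le C\,\s:L\s$, we bound $u_j$ and the trace-free part of $\s_j$.

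Next extend $\tr\s_j$ by zero and test with $v=\n\Delta^{-1}\tr\s_j$, where $\Delta^{-1}$ is the Newtonian potential. This bounds $\tr\s_j$.

Any weak limit satisfies $\er(u)=L\s$ in $\O$ and satisfies \eqref{weak} for $v\in C_0^\infty(\R^3)$. So it is the normalized solution in $\O$.
\end{proof}

\section{Auxiliary statements}
\subsection{Integration by parts}
We regard functions on $\dd\L$ as functions of $x'$. Their derivatives are denoted by $d_a$; on traces, $d_a=\dd_a+(\dd_a\phi)\dd_3$. The following identity is classical \cite[\S3.1]{Gr}. For $g=0$ it is the one used for magnetic fields in \cite{FP}.

\begin{lemma}\label{lparts}
Let $\L$ be a smooth model domain, let $w\in W_2^1(\L)$ be a vector field with bounded support, and put $g=w\cdot N$ on $\dd\L$. Then
$$
\int_\L\bigl(\dd_kw_j\,\dd_jw_k-(\div w)^2\bigr)dx=\int_{\R^2}\bigl(2w_a\,d_ag-\phi_{ab}w_aw_b\bigr)dx' .
$$
The first term on the right is the pairing of $W_2^{1/2}$ with $W_2^{-1/2}$.
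\end{lemma}

\begin{proof}
By density we may take $w$ smooth. The left side is the integral of $N\cdot(w\cdot\n)w-g\div w$ over $\R^2$. On the boundary,
\begin{equation}\label{tang}
w\cdot\n=w_ad_a-g\,\dd_3,\qquad \div w=d_aw_a-N\cdot\dd_3w .
\end{equation}
So the integrand equals $w_a(d_ag-\phi_{ab}w_b)-g\,d_aw_a$. Integrate the last term by parts.
\end{proof}

\subsection{Algebraic lemma}
For functions on $\R^2$ put
$$
[g]^2=\iint\frac{|g(x')-g(z')|^2}{|x'-z'|^3}\,dx'dz'=c\int|\xi|\,|\hat g(\xi)|^2d\xi .
$$

\begin{lemma}\label{lalg}
Let $\tau,Z\in W_2^1(\R^3_+)$ be matrix fields with $\tau=\tau^t$ and $\sym Z=L\tau$. Then, with norms in $L_2(\R^3_+)$,
$$
c\bigl(\|\n\tau\|^2+\|\n Z\|^2\bigr)\le\int_{\R^3_+}Q(\tau)\,dy+C\bigl(\|\div\tau\|^2+\|\rot Z\|^2+[\tau_{33}]^2\bigr).
$$
\end{lemma}

\begin{proof}
Take the Fourier transform in $y'$. After a rotation and a dilation, the frequency is $(1,0)$. So we consider complex pairs $U=(\tau,Z)\in W_2^1(\R_+)$ depending on $t=y_3$, with $\dd_1=i$ and $\dd_2=0$. Put
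$$
RU=(\div\tau,\rot Z,\tau_{33}(0)),\qquad q(U)=\int_0^\infty\dd_k\tau_{lj}\,\overline{\dd_j\tau_{lk}}\,dt .
$$
We must show that
\begin{equation}\label{ode}
c\|U\|^2_{W_2^1}\le q(U)+C\|RU\|^2 .
\end{equation}

The symbol of $(\div\tau,\rot Z)$ is injective at every real $\eta\ne0$. Indeed, let $\tau\eta=0$ and $Z=w\otimes\eta$. Then $\bar\tau:L\tau=\bar\tau:Z=0$, so $L\tau=0$. Thus $\tau$ is a multiple of $I$, whence $\tau=0$; and $\sym Z=0$ gives $w=0$.

Taking $\eta=e_3$, we get $|U'|\le C(|\div\tau|+|\rot Z|+|U|)$. For $U$ vanishing near $t=0$, the Fourier transform in $t$ gives $\|U\|_{W_2^1}\le C\|RU\|$. With a cut-off function we obtain, for all $U$,
$$
\|U\|_{W_2^1}\le C\bigl(\|RU\|+\|U\|_{L_2(0,1)}\bigr).
$$
Hence $R$ has closed range and finite-dimensional kernel, and $U=U_0+U_1$ with $RU_0=0$ and $\|U_1\|_{W_2^1}\le C\|RU\|$. Therefore \eqref{ode} holds if $q$ is positive definite on $\ker R$.

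Let $RU=0$. Then $Z=\n w$, where $w=-iZe_1$. We have $\tau_{21}=iw_2$ and $\tau_{23}=w_2'$, so $\div\tau=0$ gives $w_2=\alpha e^{-t}$.

Put $\psi=-\tau_{33}$. The two other equilibrium equations give $\tau_{13}=-i\psi'$ and $\tau_{11}=\psi''$. From $\er_{22}(w)=0$ we find $\tau_{22}=\gamma\tr\tau=\ka(\psi''-\psi)$. The compatibility relation $\er_{11}''-\er_{33}=2i\er_{13}'$ now reads
$$
(1-\ka)(\psi''''-2\psi''+\psi)=0 .
$$
Since $\psi(0)=0$, we get $\psi=\beta te^{-t}$. If $\alpha=\beta=0$, then $\tau=0$ and $\er(w)=0$, so $w=0$.

Because $\tau_{l3}'=-i\tau_{l1}$, the integrand of $q$ is the derivative of $2\operatorname{Re}(\tau_{l1}\overline{i\tau_{l3}})$. At $t=0$ the pairs $(\tau_{l1},\tau_{l3})$, $l=1,2,3$, are $(-2\beta,-i\beta)$, $(i\alpha,-\alpha)$ and $(-i\beta,0)$. Thus
$$
q(U)=4|\beta|^2+2|\alpha|^2 .\qedhere
$$
\end{proof}

\section{A priori estimates}
Throughout this section $\L$ is a smooth model domain.

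\subsection{Derivatives of the stress}
For a solution in $\L(r)$ and a constant symmetric matrix $S$, put
\begin{equation}\label{quant}
\begin{aligned}
E&=r^{-3/2}\|\s-S\|_{L_2(\L(r))},&\qquad T&=r^{-1}\|SN\|_{L_2(\G(r))},\\
F&=r^{-1/2}\|f\|_{L_2(\L(r))},& \mu&=r^{-1}\int_{\G(r)}H(S)\,dx' .
\end{aligned}
\end{equation}

\begin{theorem}\label{tap}
For every solution in $\L(r)$ and every $S$,
$$
r^{-1}\|\n\s\|^2_{L_2(\L(r/2))}\le C(\mu+E^2+T^2+F^2).
$$
\end{theorem}

For $S=0$ we have $\mu=T=0$, so the curvature does not enter the estimate. The same bound holds for $\n^2u$, since
\begin{equation}\label{second}
\dd_j\dd_ku_i=\dd_j\er_{ik}+\dd_k\er_{ij}-\dd_i\er_{jk}.
\end{equation}

\begin{proof}
Let $r=1$. By \eqref{korn} there is a constant matrix $A$ with $\sym A=LS$ and $\|\n u-A\|_{L_2(\L(1))}\le CE$. Let $\ze(y)$ be a cut-off function supported in $|y|<1$ and equal to $1$ for $|y|\le1/2$. Put
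$$
\tau=\ze(\s-S),\qquad Z=\ze(\n u-A).
$$
These fields belong to $W_2^1$ by (A). Also $\sym Z=L\tau$ and
$$
\|\div\tau\|+\|\rot Z\|\le C(E+F).
$$

Apply Lemma \ref{lparts} to the rows of $\tau$. For the $i$-th row, $g=-\ze(SN)_i$ and $d_ag=-(d_a\ze)(SN)_i-\ze\phi_{ab}S_{ib}$. Summing over $i$ gives
$$
\int_\L Q(\tau)\,dx=\|\div\tau\|^2+\int_{\R^2}\bigl(\ze^2H(S)-\ze^2H(\s)-2\tau_{ia}(d_a\ze)(SN)_i\bigr)dx' .
$$
Since $H(\s)\ge0$, the trace inequality yields
\begin{equation}\label{upper}
\int_\L Q(\tau)\,dx\le C\bigl(\mu+E^2+F^2+T\|\n\tau\|\bigr).
\end{equation}

Next, $\s$ is symmetric and $\s N=0$. Hence for almost all $x',z'$,
$$
N(x')\cdot\bigl(\tau(x')-\tau(z')\bigr)N(z')=-\bigl(\ze(x')-\ze(z')\bigr)\,N(x')\cdot SN(z').
$$
As $|N+e_3|\le\de$, it follows that
$$
|\tau_{33}(x')-\tau_{33}(z')|\le C\de|\tau(x')-\tau(z')|+C|\ze(x')-\ze(z')|\min\{|SN(x')|,|SN(z')|\}.
$$
The last term vanishes unless one of the two points lies in $\G(1)$. Therefore
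\begin{equation}\label{t33}
[\tau_{33}]\le C(\de[\tau]+T)\le C(\de\|\n\tau\|+T).
\end{equation}

Put $J^2=\|\n\tau\|^2+\|\n Z\|^2$. Passing to the variables $y$ changes $\int Q(\tau)$ by at most $C\de J^2$, and changes the norms of $\div\tau$ and $\rot Z$ by at most $C\de J$. So Lemma \ref{lalg}, \eqref{upper} and \eqref{t33} give
$$
J^2\le C(\mu+E^2+T^2+F^2+TJ+\de J^2).
$$
For small $\de_0$ the last two terms can be absorbed.
\end{proof}

\subsection{Point forces}
For integer $k$ put $r_k=2^{-k}$, $R_k=\L(r_k)\setminus\L(r_{k+1})$ and $R_k'=\G(r_k)\setminus\G(r_{k+1})$.

\begin{lemma}\label{lgreen}
There are pairs $(G_i,\Sigma_i)$, $i=1,2,3$, smooth in $\overline\L$ away from $y=0$, such that $\er(G_i)=L\Sigma_i$ and
\begin{equation}\label{green}
\int_\L\Sigma_i:\n v\,dx=v_i|_{y=0}
\end{equation}
for all $v\in W_2^1(\L)$ that have bounded support and are constant near $y=0$. The matrix $G=(G_{il})$ satisfies
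\begin{gather*}
|G|\le C|y|^{-1},\qquad \sym G\ge c\,|x'|^{-1}I\ \text{ on }\dd\L,\\
\|\n G\|_{L_2(R_k)}+\|\Sigma_i\|_{L_2(R_k)}\le Cr_k^{-1/2},\qquad \|\n G\|_{L_4(R_k')}\le Cr_k^{-3/2}.
\end{gather*}
\end{lemma}

\begin{proof}
We work in the variables $y$. Let $1_k$ be the indicator of $R_k$. For $j\ge k$, facts (A) and (B) give
$$
\|1_j\mathcal T1_k\|\le C2^{-3|j-k|/2}.
$$
By self-adjointness this holds for all $j,k$. So $\mathcal Tg=\sum_k\mathcal T(1_kg)$ defines an operator that is bounded in the norm $\|g\|_*=\sup_kr_k^{1/2}\|g\|_{L_2(R_k)}$.

The field $U^0=(\n G_i^0,\Sigma_i^0)$ from (C) has finite norm. Solve $U=U^0+\mathcal TPU$ by iteration. Then $\|U-U^0\|_*\le C\de$. The series defining $\mathcal TPU$ converges in each $L_2(R_j)$. Hence $U=(\n_yG_i,\Sigma_i)$ for a pair that satisfies $\er(G_i)=L\Sigma_i$ in $\L$ and \eqref{green}. It is smooth by (A).

By Poincar\'e's inequality, the means of $G-G^0$ over $R_k$ and $R_{k-1}$ differ by at most $C\de/r_k$. Choose the additive constant in $G$ so that these means tend to zero as $r_k\to\infty$. Then $\|G-G^0\|_{L_2(R_k)}\le C\de r_k^{1/2}$.

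Rescale to $r_k=1$. Theorem \ref{tap} with $S=0$ and the interior estimates bound $\n_xG$ in $W_2^1(R_k)$. This bounds $\n G$ in $L_4(R_k')$ and $G$ in $C^{1/2}(\overline{R_k})$. Interpolation between $L_2$ and $C^{1/2}$ gives $|G-G^0|\le C\de^{1/4}$ on $\overline{R_k}$. The positivity now follows from (C).
\end{proof}

\subsection{Boundedness of the stress}
Let $(u,\s)$ be a solution in $\L(1)$ with $f\in L_p$, $p>3$. For $k\ge0$ let $S_k$ and $A_k$ be the means of $\s$ and $\n u$ over $\L(r_k)$; then $\sym A_k=LS_k$. Let $E_k,T_k,F_k,\mu_k$ be the quantities \eqref{quant} for $r=r_k$ and $S=S_k$.

\begin{lemma}\label{ldecay}
For every $n\ge0$,
$$
\sum_{k=0}^n(E_k^2+T_k^2)\le CE_0^2+C\sum_{k=0}^n(\de\mu_k+F_k^2).
$$
\end{lemma}

\begin{proof}
Put $s_k=(\de\mu_k)^{1/2}+F_k$. Since $E_{k+1}\le CE_k$, it is enough to find $k_0=k_0(\gamma)$ such that
\begin{equation}\label{step}
T_k\le C(E_k+s_k),\qquad E_{k+k_0}\le\tfrac12E_k+Cs_k .
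\end{equation}
Rescale to $r_k=1$, and let $g$ be the mean of $S_kN$ over $\G(1)$. The matrix $(\phi_{ab})$ is nonnegative, so $|\n(S_kN)|^2\le H(S_k)\Delta\phi$. The Sobolev--Poincar\'e inequality in the disc and \eqref{mass} give
$$
\|S_kN-g\|_{L_2(\G(1))}\le C\|\n(S_kN)\|_{L_1(\G(1))}\le C(\de\mu_k)^{1/2}.
$$
For $v$ vanishing near $|y|=1$ we have
$$
\int_{\L(1)}(\s-S_k):\n v\,dx=\int_{\L(1)}f\cdot v\,dx-\int_{\G(1)}S_kN\cdot v\,dx' .
$$
Taking $v=\ze g$ with a cut-off function $\ze$, we get $|g|\le C(E_k+s_k)$. This proves the first inequality in \eqref{step}.

Put $U=(\n_y(u-A_kx),\s-S_k)$. By \eqref{korn}, $\|U\|_{L_2(\L(1))}\le CE_k$. Let $U'$ be the half-space solution with the data $PU$, the force $f$ and the traction $g-S_kN$, all extended by zero for $|y|\ge1$. By (B), $\|U'\|_{L_2}\le C(\de E_k+s_k)$.

The difference $U-U'$ solves the homogeneous system in the unit half-ball, with the constant traction $-g$. Subtract a linear field with this traction and apply (A). We get $|\n(U-U')|\le C(E_k+s_k)$ for $|y|<1/2$. Hence
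$$
E_{k+k_0}\le C2^{-k_0}(E_k+s_k)+C2^{3k_0/2}(\de E_k+s_k).
$$
Choose $k_0$ large and then $\de_0$ small.
\end{proof}

\begin{theorem}\label{tbound}
We have
$$
\|\s\|_{L_\infty(\L(1/4))}\le C_p\bigl(\|\s\|_{L_2(\L(1))}+\|f\|_{L_p(\L(1))}\bigr).
$$
\end{theorem}

\begin{proof}
1) \emph{Notation.} By H\"older's inequality, $F_k\le Cr_k^{1-3/p}\|f\|_{L_p}$. Normalize the solution so that $\|\s\|_{L_2(\L(1))}+\sum_kF_k\le1$. We will show that $|S_k|+E_k\le C$ for all $k$.

The number $M=\sup_k|S_k|$ is finite by (A). Fix $n\ge3$ and put
$$
X=\sum_{k=0}^n\mu_k,\qquad D_k=r_k^{-1/2}\|\n\s\|_{L_2(\L(r_k))}.
$$
We have $E_k\le CD_k$ by Poincar\'e's inequality, and $\mu_k\le C\de M^2$ by \eqref{mass}. Lemma \ref{ldecay} and Theorem \ref{tap} give $D_1\le C$ and
\begin{equation}\label{sums}
\begin{gathered}
\sum_{k=0}^n(E_k^2+T_k^2)\le C(1+\de X),\qquad \sum_{k=1}^nD_k^2\le C(1+X),\\
D_n^2\le C(1+\de M^2+\de X).
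\end{gathered}
\end{equation}
All errors below are bounded by a constant times
$$
\mathcal E=1+M+MD_n+\sum_{k=1}^n(E_k+T_k)D_k .
$$
With $Y^2=M^2+X$, the estimates \eqref{sums} imply
\begin{equation}\label{err}
\mathcal E\le C(1+Y+\de^{1/2}Y^2).
\end{equation}

2) \emph{The test field.} Let $\rho=|y|$. Fix a smooth $\vartheta:[1/2,1]\to[0,1]$ equal to $0$ near $1/2$ and to $1$ near $1$. Define
$$
S(\rho)=S_{k+1}+\vartheta(\rho/r_k)(S_k-S_{k+1}),\qquad r_{k+1}\le\rho\le r_k,
$$
and define $A(\rho)$ from the $A_k$ in the same way. Then $\sym A=LS$, and by \eqref{korn},
$$
|S-S_k|+r_k|\n S|\le CE_k\ \text{ on }R_k,\qquad \|\n u-A\|_{L_2(R_k)}\le Cr_k^{3/2}E_k .
$$
Let $\chi(\rho)$ be a cut-off function supported in $(r_{n+1},r_1)$ and equal to $1$ on $[r_n,r_2]$, with $0\le\chi\le1$ and $|\chi'|\le C/\rho$. Put
$$
V_{jl}=\chi S_{ij}G_{il}.
$$
Integrate by parts in $x_j$ and use \eqref{weak} with $v_l=\dd_jV_{jl}$. This gives
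\begin{equation}\label{main}
\int_\L\bigl(\dd_j\s_{lm}\,\dd_mV_{jl}+f_l\,\dd_jV_{jl}\bigr)dx=\int_{\R^2}\s_{lm}N_j\,\dd_mV_{jl}\,dx' .
\end{equation}

3) \emph{The left side of \eqref{main}.} We use Lemma \ref{lgreen} on each $R_k$. The term with $f$ is at most $CM\sum F_k$. The term in which $\dd_m$ falls on $\chi$ is at most $CM(D_1+D_n)$. The term in which it falls on $S$ is at most $C\sum_{k=1}^nE_kD_k$. Since $L$ is symmetric, the remaining term equals
$$
\int\chi S_{ij}\,\Sigma_i:\n\dd_ju=\int\chi S_{ij}\,\Sigma_i:\n(\dd_ju-Ae_j)+\int\chi S_{ij}\,\Sigma_i:\n(Ae_j).
$$
In the first integral on the right, move the derivative to $\chi S_{ij}$ by means of \eqref{green} with $v=\chi S_{ij}(\dd_ju-Ae_j)$. The result is at most $C\sum_{k=1}^nE_k^2+CM(E_1+E_n)$ in absolute value.

For the second integral use \eqref{green} with $v=-\int_\rho^\infty\chi S_{ij}A'e_j\,d\rho$. It equals
$$
-\int_0^\infty\chi\,S:A'\,d\rho=\frac12\int_0^\infty\chi'\,S:LS\,d\rho=\frac12\,S_n:LS_n+O(1+ME_n).
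$$
So the left side of \eqref{main} is $\frac12S_n:LS_n+O(\mathcal E)$.

4) \emph{The right side of \eqref{main}.} Since $\s N=0$, formula \eqref{tang} turns the integrand into $\s_{la}N_jd_aV_{jl}$. Note that
$$
|N_jd_aV_{jl}|\le C\bigl(|\n(\chi G)||SN|+\chi|G||\n S|\bigr),\qquad |SN|\le2|\s-S|.
$$
Replace $\s_{la}$ by $S_{la}$ and integrate by parts in $x_a$. The right side becomes
$$
-\int\chi\,G_{il}\,\phi_{ab}S_{la}S_{ib}\,dx'+O\Bigl(\int|\s-S|\bigl(|\n(\chi G)||SN|+\chi|G||\n S|\bigr)dx'\Bigr).
$$
On $R_k'$, the trace theorem and Lemma \ref{lgreen} give
$$
\|\s-S\|_{L_4}\le Cr_k^{1/2}D_k,\quad \|\n(\chi G)\|_{L_4}\le Cr_k^{-3/2},\quad \|SN\|_{L_2}\le Cr_k(T_k+E_k),
$$
and $|G||\n S|\le Cr_k^{-2}E_k$. So the error is $O(\mathcal E)$.

By convexity, the matrix $(\phi_{ab}S_{la}S_{ib})_{i,l}$ is symmetric and nonnegative. Its trace is $H(S)$. The lower bound for $\sym G$ and step 3 therefore give
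\begin{equation}\label{diss}
S_n:LS_n+\sum_{j=2}^{n-1}m_j\le C\mathcal E,\qquad\text{where }\ m_j=r_j^{-1}\int_{R_j'}H(S)\,dx' .
\end{equation}

5) \emph{Absorption.} We have $\mu_0+\mu_1\le C$. For $2\le k\le n$, split $\G(r_k)$ into the annuli $R_k',\dots,R_{n-1}'$ and the disc $\G(r_n)$. On $R_j'$ we have $|S-S_k|\le C(E_k+\dots+E_j)$. So \eqref{mass} gives
$$
\mu_k\le C\sum_{j=k}^{n-1}2^{k-j}\bigl(m_j+\de(E_k+\dots+E_j)^2\bigr)+C2^{k-n}\de M^2 .
$$
Sum over $k$, use \eqref{sums}, and absorb the term $C\de^2X$. We obtain
$$
X\le C\Bigl(1+\de M^2+\sum_{j=2}^{n-1}m_j\Bigr).
$$
The quantity $S_n:LS_n$ controls the trace-free part of $S_n$, and $S_nN$ then controls its trace. Thus $|S_n|^2\le C(S_n:LS_n+T_n^2)$. Combining these bounds with \eqref{sums}, \eqref{err} and \eqref{diss}, we find for small $\de_0$
$$
|S_n|^2+X\le C(1+Y+\de^{1/2}Y^2)\le C+\tfrac12(M^2+X).
$$
Taking the supremum over $n$ gives $M\le C$. Then $X\le C$ for every $n$, and $E_k\le C$ by \eqref{sums}.

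6) \emph{Conclusion.} We have bounded the mean of $|\s|^2$ over $\L(r)$ for all $r\le1$. After rescaling, the same argument applies to the half-balls of radius $r\le1/2$ centred at any boundary point with $|x'|\le1/4$. Let $x\in\L(1/4)$. The ball with centre $x$ and radius $y_3/2$ lies in such a half-ball of radius $2y_3$. The interior estimate in this ball bounds $|\s(x)|$.
\end{proof}

\section{Proof of Theorem \ref{t2}}
\subsection{Case of a model domain}

\begin{theorem}\label{tloc}
Let $\L$ be any model domain of slope $\de\le\de_0(\gamma)$, and let $(u,\s)$ be a solution in $\L(2)$. Then
\begin{align*}
\|\n^2u\|_{L_2(\L(1/2))}+\|\n\s\|_{L_2(\L(1/2))}&\le C\bigl(\|\s\|_{L_2(\L(1))}+\|f\|_{L_2(\L(1))}\bigr),\\
\|\s\|_{L_\infty(\L(1/4))}&\le C_p\bigl(\|\s\|_{L_2(\L(1))}+\|f\|_{L_p(\L(1))}\bigr),\quad p>3 .
\end{align*}
The constants do not depend on $\L$.
\end{theorem}

\begin{proof}
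Apply Theorem \ref{tap} with $S=0$, and Theorem \ref{tbound}, to the solutions from Lemma \ref{lappr}. Pass to weak limits in the variables $y$. The bound for $\n^2u$ follows from \eqref{second}.
\end{proof}

\subsection{Localization}
Take the support plane at $z$ as the plane $x_3=0$, with $z=0$. Near $z$ the domain is the epigraph of a convex function that is differentiable at $0$ with zero gradient. Its subgradients on a small disc have length at most $\de_0$. The supremum of its supporting affine functions at the points of this disc defines a model domain that coincides with $\O$ near $z$.

Theorem \ref{tloc} and the bound $\|\s\|_{L_2(\O)}\le C\|f\|_{L_2(\O)}$ now give \eqref{H2} and \eqref{Linf}. If $\dd\O\in C^1$, cover $\dd\O$ by finitely many such neighbourhoods and add the interior estimates. \qed

\section{Proof of Theorem \ref{t1}}
Fix a ball $B$. We call $z$ a \emph{flat point} of $\O\in\mathcal C_B$ if $\O$ coincides with the half-space $\{x_3>z_3\}$ near $z$. For $f\in\mathcal F_B$, the solution is smooth near a flat point, and $\s(z)e_3=0$.

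\subsection{One edge}

\begin{lemma}\label{lseed}
If $\O\in\mathcal C_B$ has a flat point, then there are $f\in\mathcal F_B$ and a flat point $z$ with $\dd_1u_1(z)\ne0$.
\end{lemma}

\begin{proof}
Let $\psi\not\equiv0$ be a smooth function on the flat face, compactly supported in the set of flat points. The functional $v\mapsto-\int v_1\,\dd_1\psi\,dx'$ is bounded on $W_2^1(\O)$ and vanishes on rigid motions. Let $(w,\tau)$ be the solution with this functional on the right of \eqref{weak}. For $f\in\mathcal F_B$,
$$
\int\psi\,\dd_1u_1\,dx'=\int_\O\tau:L\s\,dx=\int_\O f\cdot w\,dx .
$$
Suppose this vanishes for all $f$. Then $w$ is a rigid motion in $B$, and hence in $\O$ by interior analyticity. So $L\tau=0$ and $\div\tau=0$, that is, $\tau$ is a constant multiple of $I$. Testing with $v=x_3e_3$ gives $\tau=0$. Then $\dd_1\psi=0$, a contradiction.
\end{proof}

The next lemma says that a very blunt edge makes the stress uniaxial at suitable points, while the derivative of $u$ along the edge is almost unchanged.

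\begin{lemma}\label{lcut}
Let $f\in\mathcal F_B$, and let $z$ be a flat point of $\O\in\mathcal C_B$. Let $\ell\perp e_3$ be a unit vector, $m=e_3\times\ell$, and $\eta>0$. Then there is a domain $\O'\in\mathcal C_B$ within distance $\eta$ of $\O$, with a flat point $z'$, such that the solution $(u',\s')$ in $\O'$ satisfies
$$
|\dd_\ell u'(z')-\dd_\ell u(z)|<\eta,\qquad |\s'(z')m|<\eta .
$$
The domain $\O'$ is the intersection of $\O$ with a half-space.
\end{lemma}

\begin{proof}
We may assume $z=0$, $\ell=e_1$ and $m=e_2$. By convexity $\O\subset\{x_3>0\}$, so the domains
$$
\O_\beta=\O\cap\{x_3>\beta x_2\}
$$
tend to $\O$ as $\beta\to+0$. In a fixed neighbourhood of $0$, disjoint from $B$, the domain $\O_\beta$ coincides with the model domain given by $\phi=\beta\max(x_2,0)$. By Lemma \ref{lstab} and Theorem \ref{tloc}, the solutions $(u_\beta,\s_\beta)$ are bounded in $W_2^2\times W_2^1$ near $0$, uniformly in small $\beta$.

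This model domain is invariant under translations along $e_1$. Hence $(\dd_1u_\beta,\dd_1\s_\beta)$ is again a local solution with zero force. A second application of Theorem \ref{tloc} bounds $\dd_1u_\beta$ in $W_2^2$, and so in $C^{1/2}$, on a smaller fixed neighbourhood of $0$ in $\overline{\O_\beta}$. The bound is uniform in $\beta$.

Together with the weak convergence from Lemma \ref{lstab}, this gives $\dd_1u_\beta(0)\to\dd_1u(0)$. Fix $\beta$ so small that $\O'=\O_\beta$ is within $\eta$ of $\O$ and $|\dd_1u_\beta-\dd_1u(0)|<\eta$ near $0$.

The trace of $\s_\beta(\beta e_2-e_3)$ belongs to $W_2^{1/2}(\G(r))$ for small $r$. By the boundary condition, it vanishes for $x_2>0$ and equals $\beta\s_\beta e_2$ for $x_2<0$. Keep in its $W_2^{1/2}$-seminorm only the pairs of points lying on opposite sides of the edge. We obtain
$$
\int_{\G(r/2)\cap\{x_2<0\}}\frac{|\s_\beta e_2|^2}{|x_2|}\,dx'<\infty .
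$$
Since $1/|x_2|$ is not integrable near $0$, there are points $z'$ of the face $\{x_3=0,\ x_2<0\}$, arbitrarily close to $0$, with $|\s_\beta(z')e_2|<\eta$. They are flat points of $\O'$.
\end{proof}

\subsection{Many edges}

\begin{lemma}\label{lmany}
Let $\O\in\mathcal C_B$ have a flat point, and let $f$ be the force from Lemma \ref{lseed}. Then every neighbourhood of $\O$ in $\mathcal C_B$ contains domains for which $\|\n u\|_{L_\infty}$ is arbitrarily large.
\end{lemma}

\begin{proof}
To a domain, a flat point $z$ and a unit vector $\ell\perp e_3$ we attach the numbers
$$
\alpha=\ell\cdot\dd_\ell u(z),\qquad \omega=m\cdot\dd_\ell u(z),\qquad\text{where } m=e_3\times\ell .
$$
Apply Lemma \ref{lcut}. Since $\s'(z')e_3=0$ and $|\s'(z')m|<\eta$, we have $\s'(z')=s\,\ell\otimes\ell+O(\eta)$ for some number $s$. So at $z'$,
$$
\er(u')=\tfrac s2(\ell\otimes\ell-\gamma I)+O(\eta),\qquad \tfrac s2(1-\gamma)=\alpha+O(\eta).
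$$
Also $m\cdot\dd_\ell u'(z')=\omega+O(\eta)$. Therefore the horizontal block of $\n u'(z')$ is
$$
\alpha(\ell\otimes\ell-\ka\,m\otimes m)+\omega(m\otimes\ell-\ell\otimes m)+O(\eta).
$$
Now turn the direction: put $\ell'=\ell\cos\theta+m\sin\theta$. The numbers attached to $\O'$, $z'$, $\ell'$ are
\begin{equation}\label{rec}
\begin{aligned}
\alpha'&=\alpha\bigl(1-(1+\ka)\sin^2\theta\bigr)+O(\eta),\\
\omega'&=\omega-(1+\ka)\,\alpha\sin\theta\cos\theta+O(\eta).
\end{aligned}
\end{equation}

Start with $\ell=e_1$ at the point from Lemma \ref{lseed}, so that $\alpha_0\ne0$. Given $n\ge1$, repeat this step $n$ times with $\theta=\arcsin(4n)^{-1/2}$.

First consider \eqref{rec} without the error terms. Since $0<1+\ka\le3/2$, we have $\alpha_j/\alpha_0\ge(1-\frac3{8n})^n\ge\frac58$ for $0\le j\le n$. All increments of $\omega$ then have the same sign, and
$$
|\omega_n-\omega_0|\ge\tfrac58\,n(1+\ka)|\alpha_0|\sin\theta\cos\theta\ge\tfrac14(1+\ka)|\alpha_0|\sqrt n .
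$$
The error terms change $\omega_n$ by at most $C(n,\gamma)\eta$, and the last domain is within $n\eta$ of $\O$. Take $n$ large and then $\eta$ small. The last solution is smooth near its flat point, so $\|\n u\|_{L_\infty}\ge|\omega_n|$.
\end{proof}

\subsection{Typical domains}
For a positive integer $k$, let $\mathcal A_{B,k}$ be the set of all $\O\in\mathcal C_B$ such that
$$
\|\n u\|_{L_\infty(\O)}\le k\|f\|_{C^k}\qquad\forall\,f\in\mathcal F_B .
$$
By Lemma \ref{lstab}, this set is closed in $\mathcal C_B$. Domains with a flat point are dense in $\mathcal C_B$, since a thin cap can be cut off by a horizontal plane. So Lemma \ref{lmany} shows that $\mathcal A_{B,k}$ has no interior points. It is therefore nowhere dense in $\mathcal C$.

Let $\mathcal R$ be the set of convex $C^1$ domains that belong to none of the sets $\mathcal A_{B,k}$, where $B$ runs over the balls with rational centre and radius. By Klee's theorem, $\mathcal R$ is residual.

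Let $\O\in\mathcal R$. Any ball in $\O$ contains the closure of a rational ball $B$. Suppose that $\n u\in L_\infty(\O)$ for all $f\in\mathcal F_B$. The map $f\mapsto\n u$ is continuous from $\mathcal F_B$ to $L_2(\O)$, so by the closed graph theorem it is continuous to $L_\infty(\O)$. Then $\O\in\mathcal A_{B,k}$ for some $k$, which is false.

Thus $\n u$ is unbounded for some $f\in\mathcal F_B$. By Theorem \ref{t2}, $\s$ and $\er(u)=L\s$ are bounded. Hence $\rot u$ is unbounded. \qed

\end{document}
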